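\documentclass[oneside,english,reqno]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,stmaryrd,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Giv}{\mathcal{G}}
\newcommand{\1}{\mathds{1}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gl}{\mathrm{gl}}
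\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title{Reconstruction of F-cohomological field theories from finitely many genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an invertible compact-type F-cohomological field theory obeys the Givental--Teleman formula in genus at most $g$, for all numbers of marked points, as soon as it is defined up to genus $73g+30\nu+21$. Here $\nu$ is the nilpotency order of its algebra, and the order of growth $g+\nu$ is optimal. We also determine exactly which part of the $R$-matrix is seen in each genus, without assuming semi-simplicity.
\end{abstract}

\maketitle
\tableofcontents

\section{{\Large Introduction}}

A cohomological field theory (CohFT) is a system of classes on the moduli spaces of stable curves which factorises along the boundary \cite{KM94}. Teleman \cite{Tel12} showed that every semi-simple CohFT is obtained from its degree zero part by an element of Givental's group \cite{Giv01}. His proof computes a class on a given moduli space by attaching a curve of very large genus, so as to reach the range where the Madsen--Weiss theorem describes the cohomology.

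F-CohFTs \cite{BR21} have one output and several inputs, and are required to factorise only at separating nodes. In genus zero they describe flat F-manifolds, and they carry an action of the F-Givental group \cite{ABLR23,BGU25}, which consists of pairs $R(z)\in\Id+z\End(V)\llbracket z\rrbracket$ and $T(z)\in z^2V\llbracket z\rrbracket$. Their degree zero part $\omega$, called an F-TFT, amounts to a commutative algebra $V$ with a vector $\alpha$. The theory is \emph{invertible} if $V$ has a unit $\1$ and $\alpha$ has an inverse; this does not force $V$ to be semi-simple. Borot, Ragni and Rossi considered such theories on the moduli of curves of compact type (ctF-CohFTs). They proved that an invertible ctF-CohFT equals $RT\omega$ for a unique pair $(R,T)$ \cite[Theorem A]{BRR26}.

Both halves of that theorem use the theory in all genera. To identify the class of genus $g$ with $n$ inputs, the proof attaches a curve whose genus grows with $n$, so even the conclusion in genus zero rests on infinitely many genera. The purpose of this paper is to remove this hypothesis. We call a ctF-CohFT \emph{$G$-truncated} if its classes are given, and its axioms imposed, only in genus at most $G$. The \emph{nilpotency order} of $V$ is the least $\nu\geq0$ such that the nilradical $\mathfrak n$ satisfies $\mathfrak n^{\nu+1}=0$. Thus $\nu=0$ means that $V$ is semi-simple.

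\begin{maintheorem}\label{thm:A}
Let $\omega$ be an invertible F-TFT whose algebra has nilpotency order $\nu$, let $g\geq0$, and let
\[
G\geq 73g+30\nu+21.
\]
For every $G$-truncated ctF-CohFT $\Omega$ with degree zero part $\omega$, there exist $R$ and $T$ such that $\Omega=RT\omega$ in genus at most $g$, for all numbers of marked points and in all cohomological degrees. If the unit is flat, then $T(z)=z(\1-R^{-1}(z)[\1])$.
\end{maintheorem}

The bound depends neither on the number of marked points nor on the dimension of $V$. For instance, a formal flat F-manifold underlies an invertible ctF-CohFT as soon as it underlies one truncated at genus $30\nu+21$. For algebras with few generators the constant is smaller: $G\geq24g+21$ suffices in the semi-simple case (Remark~\ref{rem:gen}).

The pair $(R,T)$ cannot be recovered from a bounded range of genera, and the second result describes the ambiguity. Recall that $A\in\End(V)$ is a differential operator of order at most $m$ if all its $(m+1)$-fold commutators with multiplication operators vanish. For $m<0$ this means $A=0$. As in \cite{BRR26}, put $\Upsilon(z)=R(z)[\1-z^{-1}T(z)]$.

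\begin{maintheorem}\label{thm:B}
Let $\omega$ be an invertible F-TFT and $g\geq0$. The theories $R_1T_1\omega$ and $R_2T_2\omega$ agree in genus at most $g$ if and only if $\Upsilon_1=\Upsilon_2$ and
\[
R_1^{-1}(z)R_2(z)=\exp\bigg(\sum_{k\geq1}A_kz^k\bigg),
\]
where each $A_k$ is a differential operator on $V$ of order at most $k+1-2g$.
\end{maintheorem}

In particular $A_k=0$ for $k\leq 2g-2$. For a theory defined in all genera, the pairs provided by Theorem~\ref{thm:A} therefore converge as $g\to\infty$, and we recover existence and uniqueness in \cite[Theorem A]{BRR26}. Our proofs do not use that theorem. On a semi-simple algebra the differential operators are the diagonal matrices, and the case $g=0$ of Theorem~\ref{thm:B} is the diagonal ambiguity of \cite[Theorem B]{BRR26}. For general algebras, the stabiliser of a TFT in genus zero under the $R$-action was found by Dotsenko, Shadrin and Vallette \cite{DSV13}, who also treated a wheeled version in genus one. Theorem~\ref{thm:B} shows that, on compact type, each further genus lowers the permitted order by exactly two.

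One would like to take $G=g$ in Theorem~\ref{thm:A}, as one can for semi-simple theories with flat unit in genus zero \cite{ABLR23}. This is false, and no bound depending only on $g$ exists.

\begin{maintheorem}\label{thm:C}
\textnormal{(i)} For every $g\geq0$ and $\nu\geq2$, there is an invertible $(g+\nu-2)$-truncated ctF-CohFT, on an algebra of nilpotency order $\nu$, which agrees with no $RT\omega$ in genus at most $g$.

\textnormal{(ii)} For every $g\geq3$ and every invertible F-TFT $\omega$, there is a $g$-truncated ctF-CohFT with degree zero part $\omega$ which agrees with no $RT\omega$ in genus at most $g$.
\end{maintheorem}

Hence the least $G\geq g$ for which Theorem~\ref{thm:A} holds for all algebras of nilpotency order $\nu$ satisfies
\[
g+\nu-1\leq G\leq 73g+30\nu+21 .
\]
This determines it up to an absolute constant. We do not claim that the constants are sharp, and we do not know whether $G-g$ must tend to infinity with $g$ for a fixed algebra.

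Theorem~\ref{thm:B} is proved in Section~\ref{S3}, Theorem~\ref{thm:A} in Section~\ref{S4} and Theorem~\ref{thm:C} in Section~\ref{S5}. Sections~\ref{sec:patch} and~\ref{sec:cocycles} are a linear and quantitative form of the argument of \cite{Tel12,BRR26}, which controls only a bounded range of cohomological degrees. To reach all degrees, we lower the degree of a class by integrating out marked points, either directly or against the first cohomology of the curve. Nilpotency lets us normalise all integrals of the first kind in low degree by a single group element. Integrals of the second kind have symplectic coefficients of unbounded size, and are handled by the uniform stability theorem of Miller, Patzt, Petersen and Randal-Williams \cite{MPPR24}.

\noindent\textbf{Conventions.} The space $V$ is non-zero and finite-dimensional over $\C$. Moduli spaces are regarded as stacks, and cohomology has complex coefficients. A class in $H^p$ has \emph{degree} $p$, and a class in $H^{2k}$ has \emph{codimension} $k$. We put $[n]=\{1,\dots,n\}$. The output marked point, or root, has label $0$, and the inputs are labelled by $[n]$. The map forgetting the last point is $f$, and $\kappa_k=f_*\psi_{n+1}^{k+1}$.

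\section{{\Large Review of ctF-CohFTs and their truncations}}

\subsection{Definition and properties}

For $2g-1+n>0$ we abbreviate
\[
X_{g,n}=\M^{\mathrm{ct}}_{g,1+n},\qquad X^\circ_{g,n}=\M_{g,1+n}.
\]
Consider pairs $(h,I)$ with $0\leq h\leq g$ and $I\subseteq[n]$. Such a pair is \emph{stable} unless it is $(0,\emptyset)$, $(0,\{i\})$ or $(g,[n])$. A stable pair defines a gluing map
\[
\gl_{h,I}:X_{g-h,I^c\sqcup\{\star\}}\times X_{h,I}\longrightarrow X_{g,n},
\]
which joins the input $\star$ of the first, or \emph{lower}, curve to the root of the second, or \emph{upper}, curve. We write $\psi$ and $\psi'$ for the cotangent classes at the lower and upper branches of the node.

\begin{definition}
Let $0\leq G\leq\infty$. A \emph{$G$-truncated ctF-CohFT} is a family of $\mathfrak S_n$-equivariant maps $\Omega_{g,n}:V^{\otimes n}\to V\otimes H^{\mathrm{even}}(X_{g,n})$, for $g\leq G$, such that for every stable pair
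\[
\gl_{h,I}^*\,\Omega_{g,n}(\bv)=\Omega_{g-h,|I^c|+1}\big(\bv_{I^c}\otimes\Omega_{h,|I|}(\bv_I)\big).
\]
Here $\bv=v_1\otimes\dots\otimes v_n$ and $\bv_I=\bigotimes_{i\in I}v_i$. We shorten this identity to $\gl^*\Omega=\Omega\circ\Omega$. The unit is \emph{flat} if $\Omega_{g,n+1}(\bv\otimes\1)=f^*\Omega_{g,n}(\bv)$.
\end{definition}

From now on $\omega_{g,n}(\bv)=\alpha^gv_1\cdots v_n$ is an invertible F-TFT. We write $\Omega^k$ for the codimension $k$ part of $\Omega$, and all our theories have $\Omega^0=\omega$. A \emph{cocycle} of codimension $k$ in genus at most $G$ is an equivariant family $\phi_{g,n}:V^{\otimes n}\to V\otimes H^{2k}(X_{g,n})$, $g\leq G$, satisfying
\[
\gl^*\phi=\phi\circ\omega+\omega\circ\phi .
\]
For example, $\Omega^k$ is a cocycle if $k\geq1$ and $\Omega^1=\dots=\Omega^{k-1}=0$.

\subsection{F-Givental group}

We follow \cite[Section 2.3]{BRR26}. The translation by $T$ is
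\[
(T\Omega)_{g,n}(\bv)=\sum_{m\geq0}\frac1{m!}(f^m)_*\,\Omega_{g,n+m}\big(\bv\otimes T(\psi_{n+1})\otimes\dots\otimes T(\psi_{n+m})\big).
\]
The theory $R\Omega$ is a sum over stable trees, weighted by the inverse order of the automorphism group. One places $\Omega$ at the vertices, $R(-\psi_0)$ at the root, $R^{-1}(\psi_i)$ at the inputs and $(\Id-R^{-1}(\psi)R(-\psi'))/(\psi+\psi')$ on the edges. These operations define a left action of the group $\Giv$ of affine maps $x\mapsto R(x+T)$ on ctF-CohFTs. The elements with $T=z(\1-R^{-1}\1)$ preserve flatness of the unit.

Each class of $RT\Omega$ in genus $g$ is a polynomial expression in finitely many classes of $\Omega$ of genus at most $g$. The same statements therefore hold for truncated theories. Formally, a $G$-truncated theory $\Omega$ gives an untruncated theory $(q^g\Omega_{g,n})$ on $V[q]/(q^{G+1})$, to which they apply.

Let $V^+=\C\e\oplus V$ be the algebra obtained by adjoining a new unit $\e$, and put $E=\Hom(V^+,V)\subset\End(V^+)$. We identify $\Giv$ with the group $\Id+zE\llbracket z\rrbracket$, by sending $(R,T)$ to the series $\gamma$ with
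\begin{equation}\label{eq:gamma}
\gamma|_V=R,\qquad \gamma(\e)=\e+z^{-1}R[T].\qquad\text{Then}\quad\gamma(\1-\e)=\Upsilon-\e .
\end{equation}
Write $v_I=\prod_{i\in I}v_i$, empty products being equal to $\e$. For $k\geq1$ define classes on $X_{g,n}$ by
\[
\Delta^k_{0,\emptyset}=\kappa_k,\qquad\Delta^k_{0,\{i\}}=-\psi_i^k,\qquad\Delta^k_{g,[n]}=(-\psi_0)^k,
\]
and, for a stable pair, by $\Delta^k_{h,I}=(\gl_{h,I})_*P_k(\psi,\psi')$ with $P_k=\sum_{a+b=k-1}\psi^a(-\psi')^b$. For $A\in E$ put
\begin{equation}\label{eq:delta}
(\delta_kA)_{g,n}(\bv)=\sum_{h=0}^g\sum_{I\subseteq[n]}\Delta^k_{h,I}\;\alpha^{g-h}v_{I^c}\,A(\alpha^hv_I).
\end{equation}
This is the first-order action of $Az^k$ on $\omega$. Since the coefficient of $z^j$ in $\gamma$ raises codimension by $j$,
\begin{equation}\label{eq:first}
\gamma=\Id+Az^k+O(z^{k+1})\quad\Longrightarrow\quad\gamma\Omega=\Omega+\delta_kA+(\text{codimension}>k).
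\end{equation}
Taking $\Omega=\omega$ shows that $\delta_kA$ is a cocycle.

\subsection{Differential operators}

For $v\in V$ and $A\in E$ let $(\ad_vA)(x)=A(vx)-vA(x)$. The operators $\ad_v$ commute. Let $D_m\subseteq E$ be the common kernel of all products of $m+1$ of them, and $D_m=0$ for $m<0$. The operator $-\ad_\1$ is idempotent, and its kernel is $\{A:A(\e)=A(\1)\}$. Hence $A\in D_m$ if and only if $A(\e)=A(\1)$ and $A|_V$ is a differential operator of order at most $m$.

\begin{lemma}\label{lem:fitting}
There are a decomposition $E=D_{2\nu}\oplus E'$, stable under all $\ad_v$, and an element $u\in V$ such that $\ad_u$ is invertible on $E'$.
\end{lemma}

\begin{proof}
Write $V=V_1\times\dots\times V_s$ with local factors, whose units are $\1_a$, and put $V_0=\C(\e-\1)$. Then $E$ is the sum of the $\Hom(V_a,V_b)$ for $a\geq0$ and $b\geq1$. For $u=\sum_aa\1_a$, the operator $\ad_u$ acts on this summand by $a-b$. Let $E'$ be the sum over $a\neq b$. On $\End(V_a)$, the operator $\ad_v$ depends only on the nilpotent part of $v$. A product of $2\nu+1$ such operators expands into terms with at least $\nu+1$ nilpotent factors on one side, so it vanishes.
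\end{proof}

We use Koszul's brackets \cite{Kos85}, $b^A_s(v_1,\dots,v_s)=(\ad_{v_1}\cdots\ad_{v_s}A)(\e)$ for $s\geq0$. Every $B\in E$ satisfies $B(v)=(\ad_vB)(\e)+vB(\e)$, so
\begin{equation}\label{eq:brackets}
A\in D_m\quad\Longleftrightarrow\quad b_s^A=0\ \text{ for all }s>m .
\end{equation}
Moreover, for $s\geq1$ the vanishing of $b_s^A$ implies that of $b^A_{s+1}$, because $\ad_{vw}=\ad_v\ad_w+v\,\ad_w+w\,\ad_v$.

\subsection{Forgetful maps and derivatives}

Put $I^+=I\cup\{n+1\}$. The pullback of the universal curve $f:X_{g,n+1}\to X_{g,n}$ by $\gl_{h,I}$ is the union of the universal curves $f'$ and $f''$ of the lower and upper factors. Thus
\begin{equation}\label{eq:basechange}
\gl_{h,I}^*f_*\xi=f'_*\gl_{h,I}^*\xi+f''_*\gl^*_{h,I^+}\xi .
\end{equation}
This also holds with coefficients in a local system on $X_{g,n}$. For an equivariant family $\phi$ and $v\in V$, define the \emph{derivative}
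\[
(\partial_v\phi)_{g,n}(\bv)=-f_*\phi_{g,n+1}(\bv\otimes v).
\]
The $\partial_v$ commute, lower codimension by one and kill $\omega$. Up to sign, the iterated derivatives of a theory are the Taylor coefficients of its formal shift. If $\partial_S=\prod_{i\in S}\partial_{y_i}$, then \eqref{eq:basechange} gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\gl^*\partial_{[m]}\Omega^k=\sum_{k'+k''=k}\ \sum_{S\subseteq[m]}(\partial_S\Omega^{k'})\circ(\partial_{S^c}\Omega^{k''}).
\end{equation}

\begin{lemma}\label{lem:forget}
For every pair $(h,I)$ and $k\geq1$ we have $f^*\Delta^k_{h,I}=\Delta^k_{h,I}+\Delta^k_{h,I^+}$. For $k\geq2$ we have $f_*\Delta^k_{h,I^+}=-\Delta^{k-1}_{h,I}$ and
\begin{equation}\label{eq:ddelta}
\partial_v\delta_kA=\delta_{k-1}(\ad_vA).
\end{equation}
\end{lemma}

\begin{proof}
Let $s_i$ be the $i$-th section of $f$. For unstable pairs the first two claims are the standard relations $f^*\kappa_k=\kappa_k-\psi_{n+1}^k$, $f^*\psi_i^k=\psi_i^k-s_{i*}\psi_i^{k-1}$ and their pushforwards. For a stable pair, apply the second relation on each factor. The difference $f^*\Delta^k_{h,I}-\Delta^k_{h,I}-\Delta^k_{h,I^+}$ comes from the locus where $n+1$ lies on a rational bridge at the node, and is minus the pushforward of
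\[
\frac{P_k(\psi,\psi')-P_k(0,\psi')}{\psi}+\frac{P_k(\psi,\psi')-P_k(\psi,0)}{\psi'}=P_{k-1}-P_{k-1}=0.
\]
The second claim follows from $f''_*P_k=-P_{k-1}$. Finally, by \eqref{eq:delta} and the first claim, $(\delta_kA)(\bv\otimes v)$ differs from
$\sum_{h,I}\Delta^k_{h,I^+}\,\alpha^{g-h}v_{I^c}(\ad_vA)(\alpha^hv_I)$ by a pullback. Applying $-f_*$ gives \eqref{eq:ddelta}.
\end{proof}

\section{{\Large Stabilisers in bounded genus}}\label{S3}

\subsection{Tautological classes attached to the brackets}

Right multiplication by $v$ on $E$ is the sum of left multiplication by $v$ and $\ad_v$. Expanding $A(\alpha^hv_I)$ in this way turns \eqref{eq:delta} into
\begin{equation}\label{eq:theta}
(\delta_kA)_{g,n}(\bv)=\sum_{a=0}^g\sum_{S\subseteq[n]}\Theta^k_{a,S}\;\alpha^{g-a}v_{S^c}\,b^A_{a+|S|}(\alpha^{\otimes a}\otimes\bv_S),\qquad
\Theta^k_{a,S}=\sum_{h}\sum_{I\supseteq S}\binom ha\Delta^k_{h,I}.
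\end{equation}
For even $k$, the class $\Theta^k_{0,\emptyset}$ is called $\theta_k$ in \cite{BRR26}. The classes $\Theta^k_{0,\{1\}}$ occur in the relations of Liu and Pandharipande \cite{LP11}.

\begin{lemma}\label{lem:thetavanish}
The class $\Theta^k_{a,S}$ is pulled back under the map forgetting any input $i\notin S$, whenever this map exists. It vanishes on $X_{g,n}$ if $k>2g-2+|S|$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:forget}. Hence the class comes from a tautological class on $X_{g,S}$, or from a point if $g=0$ and $|S|\leq1$. Tautological classes on $\M^{\mathrm{ct}}_{g,m}$ vanish in codimension greater than $2g-3+m$ \cite{GV05}.
\end{proof}

If $\xi\in H^*(X_{g,n})$ extends to $\Mbar_{g,1+n}$, then $\int\lambda_g\xi$ does not depend on the extension. Indeed, two extensions differ by a class pushed forward from $\Mbar_{g-1,n+3}$ \cite[8.2.8]{Del74}, where $\lambda_g$ vanishes. By \cite{FP03}, for $\sum a_i=2g-3+m$,
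\begin{equation}\label{eq:lambdag}
\int_{\Mbar_{g,m}}\lambda_g\prod_{i=1}^m\psi_i^{a_i}=\binom{2g-3+m}{a_1,\dots,a_m}\beta_g,\qquad\text{where}\quad\sum_{g\geq0}\beta_gt^{2g}=\frac{t/2}{\sin(t/2)} .
\end{equation}
All $\beta_g$ are positive. Put $c_g=\sum_{h=0}^g\beta_h\beta_{g-h}>0$.

\begin{lemma}\label{lem:integrals}
Let $k\geq1$.

\textnormal{(i)} If $k=2g-2+n$, then $\int\lambda_g\Theta^k_{0,[n]}=(-1)^nc_g$.

\textnormal{(ii)} If $g\geq1$ and $k=2g-3+n$, put $\zeta=\sum_{i=1}^n\psi_i-(2g-3+2n)\psi_0$. Then $\int\lambda_g\zeta\,\Theta^k_{0,[n]}\neq0$, whereas $\int\lambda_g\zeta\,\Theta^k_{a,S}=0$ for $S\neq[n]$.
\end{lemma}

\begin{proof}
We have $\Theta^k_{0,[n]}=\sum_h\Delta^k_{h,[n]}$. For a stable pair, $\lambda_g$ restricts to $\lambda_{g-h}\otimes\lambda_h$, and at most one monomial of $P_k$ contributes to each integral. In case (i), formula \eqref{eq:lambdag} gives $\int\lambda_g\Delta^k_{h,[n]}=(-1)^n\beta_h\beta_{g-h}$. In case (ii) it gives, for $i\in[n]$,
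\[
\int\lambda_g\psi_0\Delta^k_{h,[n]}=(-1)^n(2g-2h-1)\beta_h\beta_{g-h},\qquad
\int\lambda_g\psi_i\Delta^k_{h,[n]}=(-1)^{n-1}(2h-2+n)\beta_h\beta_{g-h}.
\]
The same three formulae hold for the unstable terms, namely $h=g$, and $h=0$ with $n\leq1$, by direct substitution in \eqref{eq:lambdag}. This proves (i). Since $\sum_h2h\beta_h\beta_{g-h}=gc_g$, in case (ii) we get
\[
\int\lambda_g\zeta\,\Theta^k_{0,[n]}=(-1)^{n-1}c_g\big(n(g-2+n)+(2g-3+2n)(g-1)\big).
\]
The last factor is positive for $g\geq2$. For $g=1$ it is $n(n-1)$, and $n=k+1\geq2$.

The map forgetting the input $i$ pushes $\psi_i$ to $2g-2+n$ and every other $\psi_j$ to $1$, so it pushes $\zeta$ to zero. The remaining claim follows from Lemma~\ref{lem:thetavanish} and the projection formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proposition}\label{prop:kernel}
The cocycle $\delta_kA$ vanishes in genus at most $g$ if and only if $A\in D_{k+1-2g}$.
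\end{proposition}

\begin{proof}
If $A\in D_{k+1-2g}$, only the terms with $|S|\leq k+1-2g$ remain in \eqref{eq:theta}. They vanish in genus at most $g$ by Lemma~\ref{lem:thetavanish}.

For the converse we use induction on $g$. On $X_{0,k+2}$, formula \eqref{eq:theta} reduces to $(-\psi_0)^kb^A_{k+2}(\bv)$. Hence $b^A_{k+2}=0$ and $A\in D_{k+1}$. Now let $g\geq1$ and $n=k+3-2g$, so that $A\in D_n$ by induction. If $n<0$, then $A=0$. Otherwise integrate \eqref{eq:theta} on $X_{g,n}$ against $\lambda_g\zeta$. The terms with $S\neq[n]$ disappear by Lemma~\ref{lem:integrals}(ii), and those with $S=[n]$ and $a\geq1$ disappear because $A\in D_n$. We obtain $\alpha^gb_n^A=0$, so $A\in D_{n-1}$ by \eqref{eq:brackets}. If $n=0$ we are done. If $n\geq1$, integrating \eqref{eq:theta} on $X_{g,n-1}$ against $\lambda_g$ gives in the same way $\alpha^gb^A_{n-1}=0$, by Lemmas~\ref{lem:thetavanish} and~\ref{lem:integrals}(i). Thus $A\in D_{n-2}=D_{k+1-2g}$.
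\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gamma_1,\gamma_2\in\Giv$ be the two elements, and write $\gamma_1^{-1}\gamma_2=\exp Y$ with $Y=\sum_{k\geq1}A_kz^k$, $A_k\in E$. We work in genus at most $g$. Each class of $\Omega(s)=\exp(sY)\omega$ is polynomial in $s$, and $\Omega'(0)=\sum_k\delta_kA_k$.

If $\Omega(1)=\omega$, then $\Omega(s)=\omega$ for all integers $s$, hence for all $s$. So each $\delta_kA_k$ vanishes. Conversely, if $\Omega'(0)=0$, then $\Omega(s+t)=\exp(sY)(\omega+O(t^2))=\Omega(s)+O(t^2)$, so $\Omega(s)$ is constant. By Proposition~\ref{prop:kernel}, $\gamma_1\omega=\gamma_2\omega$ is therefore equivalent to $A_k\in D_{k+1-2g}$ for all $k$. This means that $A_k|_V$ has order at most $k+1-2g$ and that $\gamma_1^{-1}\gamma_2$ fixes $\1-\e$. By \eqref{eq:gamma}, the last condition is $\Upsilon_1=\Upsilon_2$.
\end{proof}

\begin{corollary}\label{cor:first}
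Let $\phi$ have codimension $k\geq1$. If $\gamma\omega=\omega+\phi$ in genus at most $g$ for some $\gamma\in\Giv$, then $\phi=\delta_kA$ in genus at most $g$ for some $A\in E$.
\end{corollary}

\begin{proof}
If $\gamma=\Id+Bz^j+O(z^{j+1})$ with $j<k$, then $\delta_jB=0$ in genus at most $g$ by \eqref{eq:first}. So $\exp(-Bz^j)$ fixes $\omega$ in this range, and we may replace $\gamma$ by $\gamma\exp(-Bz^j)$. Repeat until $j=k$ and apply \eqref{eq:first}.
\end{proof}

\section{{\Large Geometry of truncated invertible ctF-CohFTs}}\label{S4}

\subsection{Stability theorems and cohomological results}

We use two stability theorems. The first combines Harer stability \cite{Har85}, in the range of \cite[Theorem 1.1]{Wah13}, with the results of Looijenga \cite{Loo96} and Madsen--Weiss \cite{MW07}.

\begin{theorem}\label{thm:stable}
The map $\C[\psi_0,\dots,\psi_n,\kappa_1,\kappa_2,\dots]\to H^*(X^\circ_{h,n})$ is an isomorphism in degrees at most $(2h-2)/3$.
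\end{theorem}

Let $\Mod^1_h$ be the mapping class group of a genus $h$ surface with one boundary component. For a partition $\mu$, let $\VV_\mu$ be the irreducible representation of $\mathrm{Sp}_{2h}$ with highest weight $\mu$, or zero if $\mu$ has more than $h$ parts.

\begin{theorem}[{\cite[Theorem 1.1]{MPPR24}}]\label{thm:uniform}
For every $\mu$, the relative homology $H_d(\Mod_h^1,\Mod^1_{h-1};\VV_\mu)$ vanishes for $d<h/4$. In particular $H_q(\Mod_h^1;\VV_\mu)\to H_q(\Mod^1_{h+1};\VV_\mu)$ is injective for $h\geq4q+4$.
\end{theorem}

For curves $C$ of compact type, the spaces $H_1(C;\C)$ form a local system $\HH$ on $X_{h,n}$, with a non-degenerate intersection form $\langle\,,\rangle$. Let $\epsilon_i\in H^1(X_{h,n};\HH)$ be the class of the extension of local systems
\[
0\longrightarrow H_1(C)\longrightarrow H_1(C,\{x_0,x_i\})\longrightarrow\C\longrightarrow0 .
\]
Equivalently, it classifies the torsor of chains from the root $x_0$ to $x_i$. On smooth curves this is the Abel--Jacobi class studied by Morita \cite{Mor89}. It is compatible with forgetting other inputs. Under a gluing map $\HH$ splits into its lower and upper parts $\HH'\oplus\HH''$, and cutting a path at the node gives
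\begin{equation}\label{eq:epsglue}
\gl_{h,I}^*\epsilon_i=\epsilon_i'\quad(i\notin I),\qquad\gl^*_{h,I}\epsilon_i=\epsilon'_\star+\epsilon_i''\quad(i\in I).
\end{equation}
In particular $\epsilon_{n+1}$ vanishes on the root section $s_0$ of $f$. On a fibre $C$ of $f$ it restricts, up to sign, to the identity in $H^1(C;H_1(C))$. Hence $f_*(\epsilon_{n+1}\cup\epsilon_{n+1})$ is, up to sign, the non-degenerate invariant tensor in $\HH^{\otimes2}$.

A tensor in $\HH^{\otimes s}$ is \emph{traceless} if all its contractions by $\langle\,,\rangle$ vanish. By Weyl's construction, the traceless tensors form a sum of copies of the $\VV_\mu$ with $|\mu|=s$, in which each of them occurs. A complement is spanned by the tensors containing the invariant tensor as a factor.

\begin{lemma}\label{lem:twisted}
Let $p\geq2$, $h\geq6p+1$, $n\geq0$ and $q\leq p$.

\textnormal{(i)} If $|\mu|>3q$, then $H^q(X^\circ_{h,n};\VV_\mu)=0$.

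\textnormal{(ii)} For all $\mu$ and $i$, the map $\psi_i:H^{q-2}(X^\circ_{h,n};\VV_\mu)\to H^q(X^\circ_{h,n};\VV_\mu)$ is injective.
\end{lemma}

For $h$ large with respect to $\mu$, this is part of the calculation of stable twisted cohomology \cite{Loo96,Kaw08}. We include the argument in order to control the range.

\begin{proof}
Let $F:\mathcal C^s\to B=X^\circ_{h,n}$ be the $s$-th fibre power of the universal curve. Let $K_j$ and $\epsilon_{(j)}$ be the relative canonical class and the class $\epsilon$ of the $j$-th factor. The map
\begin{equation}\label{eq:fibrepower}
H^{q+s}(\mathcal C^s)\longrightarrow H^q(B;\HH^{\otimes s}),\qquad\xi\longmapsto F_*(\xi\,\epsilon_{(1)}\cdots\epsilon_{(s)}),
\end{equation}
has the section $\chi\mapsto\pm\langle F^*\chi,\epsilon_{(1)}\cdots\epsilon_{(s)}\rangle$, which commutes with $\psi_i$.

Stratify $\mathcal C^s$ according to the coincidences among the moving and marked points. Each stratum is some $X^\circ_{h,n'}$. In the range of Theorem~\ref{thm:stable} the strata have no odd cohomology, so the Gysin sequences which add them one at a time are short exact. In this range it follows that $\psi_i$ acts injectively on $H^*(\mathcal C^s)$. It also follows that $H^*(\mathcal C^s)$ is spanned over $H^*(B)$ by classes of closed strata times monomials in the $K_j$. The first fact gives (ii) when $s=|\mu|\leq3p$, since $q+s\leq4p\leq(2h-2)/3$. For $|\mu|>3p$, (ii) follows from (i).

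To prove (i), first take $n=0$ and $h$ very large with respect to $q$ and $s=|\mu|$. Apply \eqref{eq:fibrepower} to one of the spanning classes. The result is zero if a moving point coincides with the root. Otherwise it is a class from $B$ times one factor $f_*(K^a\epsilon^j)$, of degree $2a+j-2$, for each block of $j$ coinciding points. This factor vanishes for $(a,j)=(0,1)$ and is the invariant tensor, up to sign, for $(a,j)=(0,2)$. In all other cases its degree is at least $j/3$. So the traceless part is zero when $s>3q$, that is, $H^q(X^\circ_{h,0};\VV_\mu)=0$.

The classifying space of $\Mod_h^1$ is a circle bundle over $X^\circ_{h,0}$. Its Gysin sequence shows that $H^q(\Mod_h^1;\VV_\mu)=0$ for $|\mu|>3q$ and $h$ very large. By Theorem~\ref{thm:uniform} and the self-duality of $\VV_\mu$, this holds for all $h\geq4q+4$, and in particular for $h\geq6p+1$. The same Gysin sequence and induction on $q$ now give (i) for $n=0$.

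Finally, the fibre of $X^\circ_{h,n+1}\to X^\circ_{h,n}$ is a punctured curve, whose $H^1$ is an extension of a constant local system by $\HH$. The constituents $\VV_{\mu'}$ of $\VV_\mu\otimes\HH$ satisfy $|\mu'|\geq|\mu|-1>3(q-1)$. The Leray spectral sequence proves (i) by induction on $n$.
\end{proof}

\subsection{Patching of cohomology classes on strata}\label{sec:patch}

Cut a curve of compact type at the nodes of the irreducible component containing the root. We obtain a smooth root curve and $c\geq0$ branches of compact type. Fixing the genera and markings of these pieces defines a smooth locally closed substack $Z$ of codimension $c$, which we call a \emph{root stratum}. It is the quotient by a finite group of a product
\begin{equation}\label{eq:rootstratum}
X^\circ_{g',n'}\times X_{h_1,I_1}\times\dots\times X_{h_c,I_c},
\end{equation}
and its normal bundle has Euler class $\pm\prod(\psi+\psi')$, the product being over the $c$ nodes.

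Fix $g_1\geq1$ and $(h,n)$ with $2h-1+n>0$. Let $U\subset X_{g_1+h,n}$ be the open set where the root component has genus at least $g_1$. The root stratum $Z_0=X^\circ_{g_1,1}\times X_{h,n}$ is closed in $U$, since its root curve cannot degenerate in compact type without losing genus. In every other root stratum of $U$, all branches satisfy
\begin{equation}\label{eq:smaller}
h_j\leq h,\qquad 2h_j+|I_j|<2h+n .
\end{equation}
The following lemma is Teleman's patching argument \cite[Section 5]{Tel12}, see also \cite[Section 3.5]{BRR26}, with coefficients.

\begin{lemma}\label{lem:patch}
Assume either that $a=0$ and $3p\leq2g_1-2$, or that $p\leq p_0$ and $g_1\geq6p_0+1$ for some $p_0\geq2$. Let $\xi\in H^p(U;\HH^{\otimes a})$ vanish on every root stratum of $U$ other than $Z_0$. Suppose that the component of $\xi|_{Z_0}$ along $(\HH'')^{\otimes a}$ is $1\otimes\chi$, with $\chi\in H^p(X_{h,n};\HH^{\otimes a})$. Then $\chi=0$.
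\end{lemma}

\begin{proof}
On \eqref{eq:rootstratum}, the system $\HH^{\otimes a}$ is a sum of external products of some $\HH^{\otimes b}$ on the root factor with a local system on the branches. Call \emph{leading part} of a non-zero class its K\"unneth component of highest degree on the root factor. By Theorem~\ref{thm:stable} or Lemma~\ref{lem:twisted}(ii), $\psi$ acts injectively on the cohomology of the root factor in degrees at most $p-2$. Hence, for a non-zero class $\eta$ of degree at most $p-2$, the product $(\psi+\psi')\eta$ is non-zero, and its leading part is $\psi$ times that of $\eta$. In particular, multiplication by the Euler class is injective from $H^{p-2c}(Z;\HH^{\otimes a})$ to $H^p(Z;\HH^{\otimes a})$.

Add the root strata of $U\setminus Z_0$ in decreasing order of $2g'+n'$. This number drops when the root curve degenerates, so each stratum $Z$ is closed in the open union $W$ of itself and its predecessors. If $\xi$ vanishes on $W\setminus Z$, then $\xi|_W$ is the pushforward of a class $\eta$ on $Z$. The product of $\eta$ with the Euler class is $\xi|_Z=0$, so $\eta=0$. Thus $\xi$ vanishes on $U\setminus Z_0$.

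It follows that $\xi|_{Z_0}$ is a multiple of $\psi+\psi'$, and so is its component $1\otimes\chi$. A non-zero multiple has a leading part of positive degree on the root factor. Hence $\chi=0$.
\end{proof}

\subsection{Calculating cocycles}\label{sec:cocycles}

\begin{proposition}\label{prop:cocycle}
Let $k\geq1$ and $G\geq6k+4$. If $\phi$ is a cocycle of codimension $k$ in genus at most $G$, there is a unique $A\in E$ such that $\phi=\delta_kA$ in genus at most $G-3k-2$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:kernel}. Put $g_1=3k+2$. By Theorem~\ref{thm:stable}, for $g_1\leq g\leq G$ the restriction of $\phi_{g,n}$ to $X^\circ_{g,n}$ is a unique polynomial $Q_{g,n}(\kappa,\psi_0,\dots,\psi_n)$ with coefficients in $\Hom(V^{\otimes n},V)$. By the Gysin sequence, a class vanishing on $X^\circ_{g,n}$ restricts to a multiple of $\psi+\psi'$ on the open part of each boundary divisor. On that open part we therefore have
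\begin{equation}\label{eq:compare}
Q_{g,n}(\kappa'+\kappa'',\psi_0,\dots,\psi_n)\equiv\phi\circ\omega+\omega\circ\phi\pmod{\psi+\psi'},
\end{equation}
where $\kappa'$ and $\kappa''$ belong to the lower and upper factors.

\textsc{Step 1: Shape of $Q$.} Consider a monomial of codimension $k$ other than $\kappa_k$ and the $\psi_i^k$. It factors as $m'm''$ with $m''$ of codimension $0<b<k$, where either $m''=\kappa_b$, or $m''=\psi_i^b$ with $i\neq0$ and $\psi_i\nmid m'$. Take $I=\emptyset$ or $I=\{i\}$ respectively, and $h=3b+1$, so that $g-h\geq3(k-b)+1$. Look at \eqref{eq:compare} modulo $\psi$ and $\psi'$, in codimension $k-b$ on the lower factor and $b$ on the upper one. Both factors are in the stable range. The right side is zero, and the coefficient of $m'\otimes m''$ on the left is a positive multiple of that of $m'm''$ in $Q_{g,n}$. Hence
\[
Q_{g,n}=K_{g,n}\kappa_k+\sum_{i=0}^nL^i_{g,n}\psi_i^k .
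\]

\textsc{Step 2: Coefficients of $Q$.} Take $(h,I)=(g_1,\emptyset)$ or $(g_1,\{i\})$ in \eqref{eq:compare}, and restrict the lower factor to a point. This gives
\[
K_{g,n}(\bv)=\alpha^{g-g_1}v_{[n]}K_{g_1,0},\qquad L^i_{g,n}(\bv)=\alpha^{g-g_1}v_{[n]\setminus\{i\}}L^1_{g_1,1}(v_i)\quad(i\in[n]).
\]
If the pair is unstable, the corresponding identity is trivial. Define $A$ by $\alpha^{g_1}A(\e)=K_{g_1,0}$ and $\alpha^{g_1}A(v)=-L^1_{g_1,1}(v)$, and replace $\phi$ by $\phi-\delta_kA$. Then $Q_{g,n}=L^0_{g,n}\psi_0^k$.

Next take $g=2g_1\leq G$ and $(h,I)=(g_1,[n])$. The relation \eqref{eq:compare} becomes
\[
L^0_{2g_1,n}(\bv)\,\psi_0^k\equiv L^0_{g_1,1}(\alpha^{g_1}v_{[n]})\,\psi_0^k+\alpha^{g_1}L^0_{g_1,n}(\bv)\,(\psi')^k .
\]
The classes $\psi_0^k$ and $(\psi')^k$ are independent modulo $\psi+\psi'$, so $L^0_{g_1,n}=0$ for all $n$. For $g>g_1$, take $(h,I)=(g-g_1,[n])$ and restrict the upper factor to a point. We get $L^0_{g,n}(\bv)=L^0_{g_1,1}(\alpha^{g-g_1}v_{[n]})=0$. Thus $\phi$ vanishes on $X^\circ_{g,n}$ for $g_1\leq g\leq G$.

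\textsc{Step 3: Patching.} We show that $\phi_{h,n}=0$ for $h\leq G-g_1$, by induction on $2h+n$. The restriction of $\phi_{g_1+h,n}$ to \eqref{eq:rootstratum} is a sum of terms with $\phi$ on one factor and $\omega$ on the others. By Step 2, \eqref{eq:smaller} and the induction hypothesis, it vanishes on every root stratum of $U$ except $Z_0$, where it equals $1\otimes\alpha^{g_1}\phi_{h,n}$. Lemma~\ref{lem:patch}, with $a=0$ and $p=2k$, concludes the proof.
\end{proof}

\subsection{Normalisation of the derivatives}

Fix integers $J$ and $G$ with
\begin{equation}\label{eq:JG}
J\geq\max(1,2\nu),\qquad G\geq6J+18\nu+15 .
\end{equation}

\begin{definition}
An equivariant family $\phi$ of codimension $k$ is \emph{negligible} if, for all $0\leq j\leq\min(J,k)$, all its derivatives $\partial_{y_1}\cdots\partial_{y_{k-j}}\phi$ of codimension $j$ vanish in genus at most $G-5-3j$.
\end{definition}

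\begin{proposition}\label{prop:normal}
For every $G$-truncated ctF-CohFT $\Omega$ there is $\gamma\in\Giv$ such that $(\gamma\Omega)^k$ is negligible for all $k\geq1$.
\end{proposition}

There is no bound on $k$ here, although $G$ is fixed.

\begin{proof}
Suppose that $\Omega^1,\dots,\Omega^{k-1}$ are negligible. It suffices to find $A\in E$ such that $\Omega^k-\delta_kA$ is negligible. Indeed, we then replace $\Omega$ by $(\Id-Az^k)\Omega$ and use \eqref{eq:first}; the product of these group elements over all $k$ converges $z$-adically.

Put $j_0=J+2\nu+1$, so that \eqref{eq:JG} gives $G\geq6j_0+6\nu+9$. For $1\leq j\leq\min(k,j_0)$ consider
\[
\phi_j(y_1,\dots,y_{k-j})=\partial_{y_1}\cdots\partial_{y_{k-j}}\Omega^k .
\]

\textsc{Step 1: The $\phi_j$ are cocycles.} The terms of \eqref{eq:leibniz} with $k'=0$ or $k''=0$ form the right side of the cocycle equation. Consider a non-zero term with $k',k''\geq1$. Its two factors have codimensions adding up to $j$. By negligibility, a factor of codimension $j'\leq J$ has genus at least $G-4-3j'$. If this applied to both factors, the total genus would be at least $2G-8-3j>G$. So one factor has codimension greater than $J$, which forces $j>J$. The other factor then has codimension at most $2\nu\leq J$, and genus at least $G-4-6\nu>6j_0+4$.

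Hence $\phi_j$ is a cocycle in genus at most $6j_0+4$, and in genus at most $G$ if $j\leq J$.

\textsc{Step 2: The associated operators.} Proposition~\ref{prop:cocycle} gives $B_j(y_1,\dots,y_{k-j})\in E$ with $\phi_j=\delta_jB_j$ in genus at most $3j_0+2$, and in genus at most $G-3j-2$ if $j\leq J$. By Proposition~\ref{prop:kernel}, each $\delta_j$ with $j\leq j_0$ is injective in genus at most $3j_0+2$. So $B_j$ is symmetric and multilinear, and \eqref{eq:ddelta} gives, for $j\geq2$,
\begin{equation}\label{eq:descent}
B_{j-1}(y_0,y_1,\dots,y_{k-j})=\ad_{y_0}B_j(y_1,\dots,y_{k-j}).
\end{equation}

\textsc{Step 3: Choice of $A$.} We claim that some $A\in E$ satisfies
\begin{equation}\label{eq:primitive}
B_j(y_1,\dots,y_{k-j})=\ad_{y_1}\cdots\ad_{y_{k-j}}A\qquad\text{for }1\leq j\leq\min(J,k).
\end{equation}
If $k\leq j_0$, take $A=B_k$. Otherwise put $m=k-j_0$, and let $B'$ be the component of $B_{j_0}$ in the summand $E'$ of Lemma~\ref{lem:fitting}. By \eqref{eq:descent}, $\ad_{y_0}B'(y_1,\dots,y_m)$ is symmetric in its $m+1$ arguments. Exchanging arguments $m$ times gives
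\[
\ad_u^mB'(y_1,\dots,y_m)=\ad_{y_1}\cdots\ad_{y_m}B'(u,\dots,u).
\]
Put $A=\ad_u^{-m}B'(u,\dots,u)\in E'$. Then $B_{j_0}(y_1,\dots,y_m)-\ad_{y_1}\cdots\ad_{y_m}A$ lies in $D_{2\nu}$. Passing from $j_0$ to $j\leq J$ by \eqref{eq:descent} applies at least $2\nu+1$ operators $\ad$, which kill this difference. This proves \eqref{eq:primitive}.

By \eqref{eq:ddelta} and \eqref{eq:primitive}, the derivatives of $\Omega^k-\delta_kA$ of codimension $1\leq j\leq J$ vanish in genus at most $G-3j-2$. Those of codimension zero are derivatives of those of codimension one, so they vanish in genus at most $G-5$.
\end{proof}

\subsection{Odd derivatives}

Let $\chi$ be an equivariant family with values in $V\otimes H^p(X_{h,n};\HH^{\otimes a})$. Besides $\partial_v\chi$, we define
\[
(\iota_v\chi)_{h,n}(\bv)=-f_*\big(\chi_{h,n+1}(\bv\otimes v)\cup\epsilon_{n+1}\big)\in V\otimes H^{p-1}(X_{h,n};\HH^{\otimes(a+1)}).
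\]
The $\iota_v$ commute with the $\partial_w$. They anticommute with each other, up to the exchange of the corresponding factors $\HH$. A \emph{mixed derivative} of $\chi$ is a family $\iota_{x_1}\cdots\iota_{x_r}\partial_{y_1}\cdots\partial_{y_m}\chi$ with $r,m\geq0$.

Fix a genus $h\geq1$, write $\chi_n=\chi_{h,n}$, and consider the following conditions on stable pairs:
\begin{gather}
\gl^*_{0,I}\chi=\chi\circ\omega\qquad\text{and}\qquad\gl^*_{h,I}\chi=\omega\circ\chi,\label{eq:RT}\\
\gl^*_{h',I}\chi=0\qquad\text{for }0<h'<h.\label{eq:conc}
\end{gather}
Each of them is preserved by $\partial_v$ and $\iota_v$, by \eqref{eq:basechange} and \eqref{eq:epsglue}. For \eqref{eq:RT}, note that when the new point lies on the genus zero factor, the integrand is pulled back from the other factor and its pushforward vanishes.

\begin{lemma}\label{lem:trace}
Let $\chi$ satisfy \eqref{eq:RT}. If $\partial_v\chi$ and $\partial_v\partial_w\chi$ vanish on $X^\circ_{h,n}$ for all $v,w$, then so does the contraction of the last two factors $\HH$ in $\iota_w\iota_v\chi$.
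\end{lemma}

\begin{proof}
Let $B=X^\circ_{h,n}$ and let $F:Y\to B$ be its preimage in $X_{h,n+2}$. Up to sign, the contraction is
\[
F_*\big(\chi_{n+2}(\bv\otimes v\otimes w)\cup\langle\epsilon_{n+1},\epsilon_{n+2}\rangle\big).
\]
On the fibre square $\mathcal C^2\to B$, let $d_{12}$ be the class of the diagonal, and $d_{01},d_{02}$ those of the loci where a moving point equals the root. We have the classical formula (compare \cite{Mor89})
\[
\pm\langle\epsilon_{(1)},\epsilon_{(2)}\rangle=d_{12}-d_{01}-d_{02}-\psi_0 .
\]
Indeed, both sides vanish when either moving point equals the root. By the relative K\"unneth formula, such classes of degree two form $H^0(B;\HH^{\otimes2})$, so they are determined on one fibre. There the formula is the K\"unneth decomposition of the diagonal.

On $Y$, the class $\langle\epsilon_{n+1},\epsilon_{n+2}\rangle$ is therefore a combination of $F^*\psi_0$ and boundary divisors. The first contributes $\psi_0\,\partial_v\partial_w\chi$. A boundary divisor of $Y$ corresponds to a rational tail carrying two or three marked points. In the first case it is a copy of $\mathcal C$, and by \eqref{eq:RT} it contributes a value of a first derivative of $\chi$, possibly multiplied by $v$ or $w$. In the second case it is $B\times\Mbar_{0,4}$, the restriction of $\chi$ comes from $B$, and the contribution is zero.
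\end{proof}

\begin{lemma}\label{lem:passive}
Let $\chi$ satisfy \eqref{eq:RT} and \eqref{eq:conc}, and let $v\in V$. If $\partial_v\chi=0$ and $\iota_v\chi=0$, then
\begin{equation}\label{eq:passive}
\chi_{n+1}(\bv\otimes v)=v\cdot f^*\chi_n(\bv)\qquad\text{for all }n\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\chi_{n+1}(\bv\otimes v)$. Integration over a whole fibre of $f$, and over the part of the fibre above a node, defines a map of sheaves on $X_{h,n}$
\[
R^2f_*\C\longrightarrow\C\oplus\bigoplus_{(h',I)\text{ stable}}(\gl_{h',I})_*\C .
\]
It is an isomorphism on stalks, since the dual graph of each fibre is a tree. So the image of $\xi$ in $H^{p-2}(X_{h,n};\HH^{\otimes a}\otimes R^2f_*\C)$ has components $f_*\xi$ and $f''_*\gl^*_{h',I^+}\xi$.

The first component vanishes because $\partial_v\chi=0$. The others vanish for $0<h'<h$ by \eqref{eq:conc}, and for $h'=0$ by \eqref{eq:RT}. For $h'=h$, condition \eqref{eq:RT} gives $f'_*\gl^*_{h,I}\xi=0$, and then \eqref{eq:basechange} gives $f''_*\gl^*_{h,I^+}\xi=0$.

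Thus $\xi$ comes from the truncation $\tau_{\leq1}Rf_*\C$, which the classes $1$ and $\epsilon_{n+1}$ identify with $\C\oplus\HH[-1]$. In other words
\[
\xi=f^*\xi_0+\langle f^*\xi_1,\epsilon_{n+1}\rangle
\]
for classes $\xi_0$ and $\xi_1$ on $X_{h,n}$. Now $\xi_1=\pm f_*(\xi\cup\epsilon_{n+1})=0$, since $\iota_v\chi=0$. Finally $\xi_0=s_0^*\xi=v\cdot\chi_n(\bv)$ by \eqref{eq:RT}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $G\geq73g+30\nu+21$ and $J=12g+2\nu+1$, so that \eqref{eq:JG} holds. By Proposition~\ref{prop:normal} we may assume that $\Omega^k$ is negligible for all $k\geq1$. In particular,
\begin{equation}\label{eq:known}
\text{every }\partial_{y_1}\cdots\partial_{y_m}\Omega^k\text{ of degree at most }24g\text{ vanishes in genus at most }37g+1 .
\end{equation}
We must prove that $\Omega^k=0$ in genus at most $g$. Below, $k$ ranges over all positive integers.

\textsc{Step 1: Genus zero.} We use induction on $n$. By the gluing axiom and the induction hypothesis, $\Omega^k_{0,n}$ vanishes on each boundary divisor of $\Mbar_{0,1+n}$. All cohomology of positive degree of this space is pushed forward from these divisors \cite{Kee92}. By Poincar\'e duality, $\Omega^k_{0,n}=0$ unless $k=n-2$. In that case its integral is, up to sign, a derivative of codimension zero evaluated on $X_{0,2}$, which vanishes by negligibility.

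So $\Omega=\omega$ in genus zero. Consequently, in each positive genus, all mixed derivatives of the $\Omega^k$ satisfy \eqref{eq:RT}. Assume from now on that $g\geq1$, and put $g_1=36g+1$. Let $\mathcal F$ be the set of mixed derivatives
\[
\Phi=\iota_{x_1}\cdots\iota_{x_a}\partial_{y_1}\cdots\partial_{y_m}\Omega^k\qquad\text{of degree }p=2k-2m-a\leq6g .
\]

\textsc{Step 2: Every $\Phi\in\mathcal F$ vanishes on $X^\circ_{h,n}$ for $g_1\leq h\leq g_1+g$.} We use induction on $a$. If $a\leq18g$, then $\partial_{y_1}\cdots\partial_{y_m}\Omega^k$ has degree $p+a\leq24g$, and \eqref{eq:known} applies.

Let $a>18g$, and choose two of the factors $\HH$. After reordering, $\Phi=\pm\iota_w\iota_v\chi$ with these two factors in the last positions. The first and second derivatives of $\chi$ have degrees $p$ and $p-2$, and involve $a-2$ operators $\iota$. They vanish on $X^\circ_{h,n}$ by induction. By Lemma~\ref{lem:trace}, so does the chosen contraction of $\Phi$. Since representations of $\mathrm{Sp}_{2h}$ are semi-simple, the restriction of $\Phi$ lies in the cohomology of the traceless summand of $\HH^{\otimes a}$. This group is zero by Lemma~\ref{lem:twisted}(i), because $a>3p$.

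\textsc{Step 3: Every $\Phi\in\mathcal F$ vanishes on $X_{h,n}$ for $h\leq g$.} We use induction on $2h+n$, for all $\Phi$ at once. Restrict $\Phi_{g_1+h,n}$ to a product \eqref{eq:rootstratum} with $g'\geq g_1$, using \eqref{eq:basechange}, \eqref{eq:epsglue} and the gluing axiom. We obtain a sum of terms of the following form, up to signs and permutations of the factors $\HH$. The root factor carries a mixed derivative of $\Omega^{k_0}$, multiplied by classes $\epsilon$ at the nodes. The $j$-th branch carries a mixed derivative of $\Omega^{k_j}$. Here $k_j\geq0$ and $k_0+\dots+k_c=k$.

In a non-zero term each of these mixed derivatives has degree at most $p$, and at least one $k_j$ is positive. Terms with $k_0\geq1$ vanish by Step 2. On a root stratum other than $Z_0$, the remaining terms vanish by \eqref{eq:smaller} and induction. On $Z_0$, a remaining term has $\omega$ on the root factor, with no operator applied to it, since $\partial_v\omega=\iota_v\omega=0$ for degree reasons. By \eqref{eq:epsglue}, the component along $(\HH'')^{\otimes a}$ is then $1\otimes\alpha^{g_1}\Phi_{h,n}$. Lemma~\ref{lem:patch}, with $p_0=6g$, gives $\Phi_{h,n}=0$.

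\textsc{Step 4: Conclusion.} Suppose that some $\Omega^k$ is non-zero in a genus $h\leq g$, and take $h$ minimal over all $k$. Then $h\geq1$, and the genus $h$ part of $\Omega^k$ satisfies \eqref{eq:RT} and \eqref{eq:conc}. Among its non-zero mixed derivatives choose one, $\chi$, of least degree $p$. It is killed by all $\partial_v$ and $\iota_v$. By Lemma~\ref{lem:passive}, $\chi_n(\bv)$ is $v_1\cdots v_n$ times the pullback of $\chi_0$. So $\chi_0$ is a non-zero class on $X_{h,0}$, which has real dimension $6h-4$. Hence $p\leq6g$, contradicting Step 3. This proves the first assertion of Theorem~\ref{thm:A}.

Finally, suppose that the original theory has flat unit and equals $\gamma\omega$ in genus zero. Write $\gamma=\gamma_1T'$, where $\gamma_1$ fixes $\1-\e$ and $T'$ is a translation. Since $\gamma_1^{-1}$ preserves flatness of the unit, $T'\omega$ has flat unit in genus zero. If $T'=\tau z^{k+1}+O(z^{k+2})$, then $(T'\omega)^k_{0,k+2}(\1^{\otimes(k+2)})=\tau\kappa_k$ is pulled back from $X_{0,k+1}$, which has dimension $k-1$. As $\kappa_k\neq0$ on $X_{0,k+2}$, we get $\tau=0$. Hence $T'=0$, that is, $\Upsilon=\1$. \qed

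\begin{remark}\label{rem:gen}
If the algebra $V$ is generated by $r\geq1$ elements, then $G\geq6(r+3)g+30\nu+21$ suffices, and Theorem~\ref{thm:uniform} is not needed. A semi-simple algebra has $r=1$.

To see this, take $J=(r+3)g+2\nu+1$ and keep Step 1. Add a multiple of $\1$ to one generator to make it invertible, so that non-empty products of generators span $V$. In Step 4, start from a non-zero $\partial_{y_1}\cdots\partial_{y_m}\Omega^k$ in genus $h$ of least codimension $j$. Apply operators $\iota_x$, with $x$ a generator, for as long as the result stays non-zero. At most $2hr$ can be applied, since $\iota_x^{2h+1}$ takes values in $\Lambda^{2h+1}\HH=0$. The resulting family $\chi$ satisfies \eqref{eq:passive} for the generators. Restriction to $\gl_{0,\{n+1,n+2\}}$ shows that the vectors satisfying \eqref{eq:passive} are closed under products, so all vectors do. As before $\chi_0\neq0$, whence $2j\leq2hr+6h-4$. Then $j\leq J$ and $h\leq G-5-3j$, contradicting negligibility.
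\end{remark}

\section{{\Large Truncated theories outside the F-Givental orbit}}\label{S5}

\subsection{Nilpotent algebras: proof of Theorem~\ref{thm:C}(i)}

Put $G=g+\nu-2$, $k=2G+2\nu$ and $m=2\nu+1$. All F-TFTs in this subsection have $\alpha=\1$. For polynomials $p_1,\dots,p_n\in\C[x]$ define
\[
\rho_{h,n}(p_1\otimes\dots\otimes p_n)=\sum_{S\subseteq[n]}\Theta^k_{0,S}\prod_{i\notin S}p_i(x)\prod_{i\in S}\big(p_i(y)-p_i(x)\big)\in\C[x,y]\otimes H^{2k}(X_{h,n}).
\]
This family satisfies the cocycle equation, with $\C[x,y]$ regarded as a $\C[x]$-module. Indeed, let $A$ be any endomorphism of the vector space $\C[x]/(x^N)$, extended by $A(\e)=A(\1)$. By \eqref{eq:theta}, the map $x^iy^j\mapsto x^iA(x^j)$ sends $\rho$ to the cocycle $\delta_kA$. As $N$ and $A$ vary, these maps detect all elements of $\C[x,y]$.

In genus $h\leq G$, Lemma~\ref{lem:thetavanish} leaves only the terms with $|S|\geq k+2-2G=m+1$. Hence $\rho/(y-x)^m$ has polynomial coefficients, and it is again a cocycle because $\C[x,y]$ is a domain. In each term the division can be carried out without using the factor indexed by any one prescribed input $i$. So if $p_i\in(x^\nu)$, the quotient has coefficients in $(x^\nu,y^\nu)$. It therefore descends to a cocycle $\phi$ in genus at most $G$, with inputs in $W=\C[x]/(x^\nu)$ and values in the $W$-module $M=\C[x,y]/(x^\nu,y^\nu)$.

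Let $V=W\oplus M$ be the square-zero extension of $W$ by $M$. Its nilradical satisfies $\mathfrak n^\nu=x^{\nu-1}M\neq0$ and $\mathfrak n^{\nu+1}=0$. Extend $\phi$ to $V$ by letting it vanish when an input lies in $M$. It remains a cocycle, and $\phi\circ\phi=0$. Thus $\Omega=\omega+\phi$ is an invertible $G$-truncated ctF-CohFT.

Take $n=k+2-2g=4\nu-2$. On $X_{g,n}$ only $S=[n]$ contributes, and for $x\in W$
\[
\phi_{g,n}(x^{\otimes n})=(y-x)^{2\nu-3}\,\Theta^k_{0,[n]} .
\]
This is non-zero, by Lemma~\ref{lem:integrals}(i) and because $x^{\nu-1}y^{\nu-2}$ occurs in $(y-x)^{2\nu-3}$. On the other hand, $x^\nu=0$ implies $\ad_x^{2\nu-1}=0$ on $E$. By \eqref{eq:theta} and Lemma~\ref{lem:thetavanish}, $(\delta_kA)_{g,n}(x^{\otimes n})=0$ for every $A\in E$. By Corollary~\ref{cor:first}, $\Omega$ agrees with no $RT\omega$ in genus at most $g$. \qed

\subsection{Hodge classes: proof of Theorem~\ref{thm:C}(ii)}

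We deform $\omega$ by a class which vanishes on the relevant boundary divisors, in the spirit of Pandharipande and Zvonkine \cite{PZ19}. Put $\phi_{g,n}=\lambda_{g-1}\omega_{g,n}$, and $\phi=0$ in lower genus. The top Hodge class vanishes on compact type in every positive genus \cite{vdG99}. Hence, for $0<h<g$,
\[
\gl^*_{h,I}\lambda_{g-1}=\lambda_{g-h}\otimes\lambda_{h-1}+\lambda_{g-h-1}\otimes\lambda_h=0 .
\]
For $h=0$ or $h=g$, the restriction of $\lambda_{g-1}$ is the same class on the genus $g$ factor. So $\omega+\phi$ is a $g$-truncated ctF-CohFT. Moreover $\phi\neq0$, since $\int_{\Mbar_{g,1}}\lambda_g\lambda_{g-1}\psi_0^{g-1}\neq0$ \cite{Fab99}.

If $\omega+\phi$ agreed with some $RT\omega$, Corollary~\ref{cor:first} would give $\phi=\delta_{g-1}A$ in genus at most $g$. As $\phi$ vanishes in genus at most $g-1$, Proposition~\ref{prop:kernel} would give $A\in D_{2-g}$, which is zero for $g\geq3$. This contradicts $\phi\neq0$. \qed

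\end{document}
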